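# Energy-independent bounds on the electroweak dipole moment form factors of the top quark in supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the one-loop electric and weak dipole moment form factors of the top quark can become in the Minimal Supersymmetric Standard Model (MSSM) with complex parameters. Our bounds hold at every energy, thresholds included, and for all gaugino and higgsino masses and phases. If $M$ is a lower limit on the stop and sbottom masses, the largest values of both form factors fall as $M^{-3/2}$, and not as $M^{-2}$. For the electric form factor we obtain the exact coefficient of this law and an explicit bound at finite $M$.

## 1 Introduction

CP violation in $e^+e^-\to t\bar t$ is a test for physics beyond the Standard Model. It enters the $\gamma t\bar t$ and $Zt\bar t$ vertices through two form factors,

$$e\Big(\tfrac23\gamma_\mu-i\frac{d^\gamma(s)}{m_t}\mathcal P_\mu\gamma_5\Big),\qquad
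\frac{g}{2c_W}\Big(\gamma_\mu(g_V+g_A\gamma_5)-i\frac{d^Z(s)}{m_t}\mathcal P_\mu\gamma_5\Big),\tag{1}$$

where $\mathcal P=p_t-p_{\bar t}$, and $s_W,c_W,t_W$ are the sine, cosine and tangent of the weak angle. In the MSSM three classes of loops contribute:

1. gluino–stop loops,
2. chargino–sbottom loops,
3. neutralino–stop loops.

The gluino loops were studied in [1]. Bartl, Christova, Gajdosik and Majerotto [2,3] completed the one-loop calculation. Their numerical examples show peaks at the pair thresholds, which grow with the gaugino–higgsino mixing. Hollik et al. [4] scanned the parameters at $\sqrt s=500$ GeV. Bernreuther et al. [5] evaluated the formulae at the LHC mass limits. For $\sqrt s\lesssim500$ GeV they found real parts below $10^{-3}$, in the normalization $|F_{2A}^\gamma|=2|d^\gamma|$. The one-loop matching onto dimension-six operators is also known [6]. It gives the usual $M^{-2}$ decoupling, but applies only far below the thresholds. To our knowledge no bound is known that covers the thresholds and the whole parameter space.

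We work at one loop, at fixed $\tan\beta$, and without generation mixing. Our only assumption on the spectrum is

$$m_{\tilde t_1},\,m_{\tilde b_1}\ge M\ge2m_t,\qquad |\mathcal M^2_{\tilde q,LR}|\le\lambda_q\,m_t\,m_{\tilde q_2}\quad(q=t,b),\tag{2}$$

with fixed numbers $\lambda_q$. For the stop, the second condition reads $|A_t-\mu^*\cot\beta|\le\lambda_tm_{\tilde t_2}$. The complex parameters $M_1,M_2,M_3,\mu$ are arbitrary.

Let $S_V(M)$ be the supremum of $|d^V(s)|$ over these parameters and over all $s>0$. With $\alpha_w=g^2/4\pi$ we prove

$$\lim_{M\to\infty}M^{3/2}S_\gamma(M)=C_\gamma\equiv\frac{\alpha_w}{16}\Big(\frac32\Big)^{3/4}k_\beta\cot\beta\,\frac{m_t^2}{\sqrt{m_W}},\tag{3}$$

$$\big(\tfrac34-s_W^2\big)C_\gamma\le\liminf_{M\to\infty}M^{3/2}S_Z(M)\le\limsup_{M\to\infty}M^{3/2}S_Z(M)<\infty.\tag{4}$$

The factor $k_\beta$, given in (24), lies between 1 and 1.044. Equations (21)–(23) bound $|d^\gamma(s)|$ explicitly at finite $M$. For $d^Z$ we determine the exponent but not the exact coefficient.

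## 2 Complex couplings and one-loop formulae

In each class we write the fermion mass term as $-\bar\psi_RX\psi_L+\text{h.c.}$ and use the singular value decomposition $X=\sum_jm_j\,r_jl_j^\dagger$. The squark fields are $\tilde q_\alpha=\sum_nS_{\alpha n}\tilde q_n$ with $\alpha=L,R$. The interaction and its couplings in the mass basis are

$$\mathcal L=-\sum_\alpha(\bar\psi_R\mathbf a_\alpha t_L+\bar\psi_L\mathbf b_\alpha t_R)\,\tilde q_\alpha^*+\text{h.c.},\qquad
a_{jn}=\sum_\alpha S^*_{\alpha n}r_j^\dagger\mathbf a_\alpha,\quad b_{jn}=\sum_\alpha S^*_{\alpha n}l_j^\dagger\mathbf b_\alpha .$$

We use $Y_t=m_t/(\sqrt2m_W\sin\beta)$ and $Y_b=m_b/(\sqrt2m_W\cos\beta)$.

1. For the gluino, $\mathbf a_R=\mathbf b_L=0$ and $|\mathbf a_L||\mathbf b_R|=8g_s^2/3$, including the colour factor.
2. For the charginos, $\mathbf a_L=ge_1$, $\mathbf a_R=-gY_be_2$, $\mathbf b_L=-gY_te_2$, $\mathbf b_R=0$, and
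$$X=\begin{pmatrix}M_2&\sqrt2m_W\sin\beta\\ \sqrt2m_W\cos\beta&\mu\end{pmatrix}.$$
3. For the neutralinos, in the basis $(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$, $\mathbf a_R=\mathbf b_L=gY_te_4$. The vectors $\mathbf a_L$ and $\mathbf b_R$ lie in the gaugino subspace. Their lengths are $gw_L$ and $gw_R$, with $w_L^2=\frac12+\frac1{18}t_W^2$ and $w_R^2=\frac89t_W^2$.

Let $m_1,m_2$ be the masses of the two lines attached to the vector boson, and $m_0$ the mass of the third line. With Feynman parameters $x+y+z=1$ we define

$$\langle w\rangle_n=\int\frac{dx\,dy\;w}{\Delta^n},\qquad \Delta=xm_1^2+ym_2^2+zm_0^2-z(1-z)m_t^2-xys-i0 .\tag{5}$$

Up to the overall sign convention, the one-loop result of [3], eqs. (24) and (25) there, is $d^V=d_F+d_S$ with

$$d_F=\frac{m_t}{16\pi^2}\sum_{jkn}\Big[m_j\,\mathrm{Im}(O^L_{jk}a^*_{jn}b_{kn})\langle x\rangle_1+m_k\,\mathrm{Im}(O^R_{jk}a^*_{jn}b_{kn})\langle y\rangle_1+\frac{m_t}2\mathrm{Im}(O^R_{jk}a^*_{jn}a_{kn}-O^L_{jk}b^*_{jn}b_{kn})\langle z(y-x)\rangle_1\Big],\tag{6}$$

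$$d_S=-\frac{m_t}{16\pi^2}\sum_{jnn'}\Big[m_j\,\mathrm{Im}(G_{nn'}a^*_{jn}b_{jn'})\langle z\rangle_1+\frac{m_t}2\mathrm{Im}\big(G_{nn'}(a^*_{jn}a_{jn'}-b^*_{jn}b_{jn'})\big)\langle z(y-x)\rangle_1\Big].\tag{7}$$

The masses $(m_1,m_2,m_0)$ are $(m_j,m_k,m_{\tilde q_n})$ in (6) and $(m_{\tilde q_n},m_{\tilde q_{n'}},m_j)$ in (7). The matrices $O^{L,R}$ and $G$ represent $Q$ for the photon and $2(T_3-Qs_W^2)$ for the $Z$. They are diagonal in the interaction basis.

The substitution $(x,y,z)=(\xi,1-\xi,u)/(1+u)$ gives

$$\langle w\rangle_n=\int_0^1d\xi\int_0^\infty du\,\frac{w\,(1+u)^{2n-3}}{N^n},\qquad N=D+Au+m_0^2u^2,\tag{8}$$

where

$$m_\xi^2=\xi m_1^2+(1-\xi)m_2^2,\qquad D=m_\xi^2-\xi(1-\xi)s-i0,\qquad A=m_\xi^2+m_0^2-m_t^2 .$$

In every diagram $m_\xi\ge M$ or $m_0\ge M$. Hence

$$A\ge(m_\xi^2+m_0^2)/\eta,\qquad \eta=(1-m_t^2/M^2)^{-1}\le\tfrac43 .\tag{9}$$

## 3 Threshold behaviour of the loop functions

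### 3.1 Equal masses

For $m_1=m_2=m$ we set

$$J=\langle1-z\rangle_1,\quad I=\langle z\rangle_1,\quad K=\langle z(1-z)\rangle_2,\quad T=\langle1-z\rangle_2,\quad L=\langle z^2\rangle_2 .$$

Differentiation of (5) gives

$$\frac{\partial I}{\partial m^2}=\frac{\partial J}{\partial m_0^2}=-K,\qquad\frac{\partial J}{\partial m^2}=K-T,\qquad\frac{\partial I}{\partial m_0^2}=-L.\tag{10}$$

Put $\kappa=\sqrt{4m^2-s}$ with $\mathrm{Re}\,\kappa\ge0$. We claim that on the whole physical sheet

$$|K(s)|\le K(4m^2),\qquad|J(s)|\le J(4m^2),\tag{11}$$

$$|T|\le\frac{\pi}{mA|\kappa|},\qquad T>0\ \ (s<4m^2),\qquad\mathrm{Re}\,T\le0\ \ (s>4m^2).\tag{12}$$

Thus the threshold peak of $J$ is its global maximum. Complete monotonicity of Feynman integrals in the Euclidean invariants is known [7]. We need this property in the variable $\kappa$, where it also controls the physical region.

To prove the claim, write each function as $\int_0^\infty dq\,\rho(q)/(q+\kappa^2)$. Consider $U=\int d\xi\,du/N$ as a function of the independent variables $s,m^2,A,m_0^2$. Its density is

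$$\rho_U=\frac{2}{\sqrt{q+4m^2}}\int\frac{du}{\sqrt{q-4Au-4m_0^2u^2}}=\frac{\arctan(m_0\sqrt q/A)}{m_0\sqrt{q+4m^2}},$$

where the integral runs over those $u>0$ for which the root is real. From (8),

$$T=-\frac{\partial U}{\partial m^2},\qquad K=\int_0^\infty d\sigma\,\partial_A^2U(A+\sigma,m_0^2+\sigma).$$

The first derivative is taken at fixed $q+4m^2$. Therefore

$$\rho_T=\frac{2A}{\sqrt{q(q+4m^2)}\,(A^2+qm_0^2)},\qquad
\rho_K=\sqrt{\frac q{q+4m^2}}\int_0^\infty\frac{2(A+\sigma)\,d\sigma}{[(A+\sigma)^2+q(m_0^2+\sigma)]^2}.\tag{13}$$

Both $\sqrt q\,\rho_T$ and $\rho_K/\sqrt q$ are positive superpositions of products of negative powers of positive linear functions of $q$. They are therefore positive superpositions of exponentials $e^{-\tau q}$. For a single exponential,

$$\int_0^\infty\frac{\sqrt q\,e^{-\tau q}\,dq}{q+\kappa^2}=\frac{\sqrt\pi}{2\tau^{3/2}}\int_0^\infty d\ell\,\ell\,e^{-\ell^2/4\tau-\kappa\ell},\qquad
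\int_0^\infty\frac{e^{-\tau q}\,dq}{\sqrt q\,(q+\kappa^2)}=\frac1\kappa\sqrt{\frac\pi\tau}\int_0^\infty d\ell\,e^{-\ell^2/4\tau-\kappa\ell}.$$

It follows that $K=\int_0^\infty f_Ke^{-\kappa\ell}d\ell$ and $\kappa T=\int_0^\infty f_Te^{-\kappa\ell}d\ell$ with $f_K,f_T\ge0$. Moreover $f_T$ decreases, and

$$\int f_T\,d\ell=\pi\lim_{q\to0}\sqrt q\,\rho_T=\frac{\pi}{mA}.$$

This proves the bounds on $|K|$ and $|T|$ and the sign of $T$ below threshold. Above threshold $\kappa=-i|\kappa|$, and

$$\mathrm{Re}\,T=-|\kappa|^{-1}\int f_T\sin(|\kappa|\ell)\,d\ell\le0$$

because $f_T$ decreases. Finally, $J$ is the integral of $K$ over the squared mass of the third line from $m_0^2$ to infinity. This proves the bound on $J$. With (13) it also gives

$$\mathrm{Im}\,J=\frac{\pi\sqrt q}{2mA}\,(1+o(1)),\qquad q=s-4m^2\to0^+.\tag{14}$$

### 3.2 The threshold value

By (8) and (9), $K(4m^2)\le\eta^2\mathcal K(r)/m^4$, where $r=m_0/m$ and

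$$\mathcal K(r)=\int_0^1dv\int_0^\infty\frac{u\,du}{(1+u)\,[v^2+u+r^2u(1+u)]^2}.\tag{15}$$

Equality holds for $m_t=0$. We will need

$$r\mathcal K\le c_1=\frac{3\sqrt3\,\pi}{32},\qquad r^2\mathcal K\le c_2=\frac{\pi^2+4}{32},\qquad r^3\mathcal K\le\frac53c_1 .\tag{16}$$

To obtain these, put $P=v^2+u$ and $R=r^2u(1+u)$. The inequality between weighted arithmetic and geometric means gives $(P+R)^2\ge\gamma_nP^{2-n/2}R^{n/2}$, with $\gamma_1=\gamma_3=16/(3\sqrt3)$ and $\gamma_2=4$. After the $v$ integration there remain, for $n=1,2,3$,

$$\int_0^\infty\frac{du}{\sqrt u(1+u)^2}=\frac\pi2,\qquad\int_0^\infty\frac{\arctan u^{-1/2}\,du}{\sqrt u(1+u)^2}=\frac{\pi^2+4}8,\qquad\int_0^\infty\frac{\mathrm{arsinh}\,u^{-1/2}\,du}{\sqrt u(1+u)^{5/2}}=\frac{5\pi}6,$$

which are evaluated with $u=\tan^2\theta$.

The function $\mathcal K$ also has a closed form. Insert $m_t=0$, $t=r^2$ and $q=m^2(1-w)^2/w$ in (13). Then

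$$-\frac{d\mathcal K}{dt}=\int_0^1\frac{2(1+t)\,w\,dw}{(w+t)^2(1+wt)^2}=\frac{2(1+t)}{(t^2-1)^2}\Big[\frac{t^2+1}{t^2-1}\ln t-1\Big].$$

With $\mathcal K(\infty)=0$ and $\chi_2(v)=\sum_{n\ge0}v^{2n+1}/(2n+1)^2$, this integrates to

$$\mathcal K=\frac{\pi^2}{16}-\frac12\chi_2\Big(\frac{t-1}{t+1}\Big)-\frac1{2(t-1)}+\frac12\Big[\frac1{(t-1)^2}-\frac1{t+1}\Big]\ln t .\tag{17}$$

At $t=1/3$ one finds $\mathcal K=0.8005\ldots$ Hence $c_*\equiv\max_r r\mathcal K(r)$ satisfies $0.462<c_*\le c_1<0.511$.

### 3.3 Integrals containing a factor $z$

The following estimates hold also for $m_1\ne m_2$. In (8) we rotate $u\to ue^{-i\pi/3}$, which crosses no zero of $N$. On the new contour, for every real $s$,

$$|N|\ge|\mathrm{Im}\,N|\ge\tfrac{\sqrt3}2(Au+m_0^2u^2),\qquad|1+ue^{-i\pi/3}|\ge\tfrac{\sqrt3}2(1+u).$$

With (9) and $v=1/(1+u)$ we obtain

$$|\langle z^n\rangle_n|\le\frac{8\eta^n}{3\sqrt3}\int_0^1d\xi\int_0^1\frac{v\,dv}{(vm_\xi^2+m_0^2)^n}\quad(n=1,2),\qquad|\langle z(y-x)\rangle_1|\le\frac\eta{M^2}.\tag{18}$$

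Now let $m_1,m_2\ge M$. For $p=vm_\xi^2/m_0^2$ we have $p/(1+p)^2\le\frac14$ and $p(p+3)/(1+p)^2\le\frac98$. Thus

$$m_0^2|\langle z^2\rangle_2|\le\frac{2\eta^2}{3\sqrt3M^2},\qquad\Big|\frac{\partial(m_0\langle z\rangle_1)}{\partial m_0}\Big|\le\frac{\sqrt3\,\eta^2}{M^2}.\tag{19}$$

## 4 The electric dipole moment form factor

For the photon, (6) and (7) reduce to

$$d^\gamma=\frac{m_t}{16\pi^2}\sum_{jn}m_j\,\mathrm{Im}(a_{jn}^*b_{jn})\,\phi,\qquad\phi=Q_\chi J-Q_{\tilde q}I.\tag{20}$$

In $J$ the photon is attached to the fermion, and in $I$ to the squark. We show that under (2), for all $s>0$,

$$|d^\gamma_{\tilde g}|\le\frac{\eta^2\alpha_sm_t^2}{4\pi M^2}\,\frac{16}9\lambda_t\min\Big(c_1,\,c_2\frac M{m_{\tilde g}}\Big),\tag{21}$$

$$|d^\gamma_{\tilde\chi^0}|\le\frac{\eta^2\alpha_wm_t^2}{4\pi M^2}\Big[\frac23c_1\lambda_t(Y_t^2+w_Lw_R)+\sqrt{\frac23}\,\frac{w_L+w_R}{c_W\sin\beta}\Big],\tag{22}$$

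$$|d^\gamma_{\tilde\chi^+}|\le\frac{\eta^2C_\gamma}{M^{3/2}}+\frac{\eta^2\alpha_wm_t^2}{4\pi M^2}\big[1.35\cot\beta+2c_1\lambda_bY_tY_b\big].\tag{23}$$

The factor $k_\beta$ in $C_\gamma$ is

$$k_\beta=\max_\psi\frac{|\sin\psi|}{(1+\sin2\beta\cos\psi)^{1/4}},\qquad\text{attained at }\cos\psi_*=-\frac{\sin2\beta}{2+\sqrt{4-3\sin^22\beta}}.\tag{24}$$

We split

$$a^*_{jn}b_{jn}=\sum_{\alpha\alpha'}S_{\alpha n}S^*_{\alpha'n}(\mathbf a_\alpha^\dagger r_j)(l_j^\dagger\mathbf b_{\alpha'})$$

into the terms with $\alpha\ne\alpha'$ and those with $\alpha=\alpha'$.

### 4.1 Terms with squark mixing

Unitarity gives

$$S_{L2}S_{R2}^*=-S_{L1}S^*_{R1}=\frac{\mathcal M^2_{\tilde q,LR}}{m_{\tilde q_2}^2-m_{\tilde q_1}^2}.$$

The sum over $n$ is therefore $\mathcal M^2_{\tilde q,LR}$ times the mean of $\partial\phi/\partial m_{\tilde q}^2$ over the interval $[m_{\tilde q_1}^2,m_{\tilde q_2}^2]$. By (10), (11) and (16),

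$$m_j\Big|\frac{\partial I}{\partial m_{\tilde q}^2}\Big|\le\eta^2\min\Big(\frac{c_1}{m_{\tilde q}^3},\frac{c_2}{m_jm_{\tilde q}^2}\Big),\qquad m_j\Big|\frac{\partial J}{\partial m_{\tilde q}^2}\Big|\le\frac{5\eta^2c_1}{3m_{\tilde q}^3}.$$

The mean of $m_{\tilde q_2}/m_{\tilde q}^3$ is $2/[m_{\tilde q_1}(m_{\tilde q_1}+m_{\tilde q_2})]\le M^{-2}$. The mean of $m_{\tilde q_2}/m_{\tilde q}^2$ is at most $M^{-1}$, because the logarithmic mean exceeds the geometric mean. The Schwarz inequality gives $\sum_j|\mathbf a^\dagger r_j||l_j^\dagger\mathbf b|\le|\mathbf a||\mathbf b|$.

We have $\phi=-\frac23I$ for the gluino and the neutralinos, and $\phi=J+\frac13I$ for the charginos. With (2) this yields (21), the first term of (22), and the last term of (23).

### 4.2 The remaining neutralino terms

Since $\sum_n|S_{\alpha n}|^2=1$, we may fix one stop mass. The function $f(m_0)=m_0I$ is odd, and by (19) it has Lipschitz constant $\Lambda=\sqrt3\eta^2/M^2$. The coefficients in (20) are real. It therefore suffices to bound the sum for each real function $\mathrm{Re}(e^{i\theta}f)$, so we take $f$ real.

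Define $f[X]=\sum_jf(m_j)r_jl_j^\dagger$. For Hermitian matrices the Löwner–Birman–Solomyak inequality states that $\|f(H)-f(H')\|_2\le\Lambda\|H-H'\|_2$ in the Hilbert–Schmidt norm [8]. Applied to

$$H_F=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\tag{25}$$

it gives $\|f[X]-f[X_0]\|_2\le\Lambda\|X-X_0\|_2$.

Let $X_0$ be the neutralino matrix without its gaugino–higgsino blocks, so that $\|X-X_0\|_2=\sqrt2m_Z$. The matrix $f[X_0]$ is block diagonal, and $f[X]$ is symmetric. Each gaugino–higgsino block of $f[X]$ thus has norm at most $\Lambda m_Z$. Hence

$$|\mathbf a_L^\dagger f[X]\mathbf b_L|+|\mathbf a_R^\dagger f[X]\mathbf b_R|\le g^2Y_t(w_L+w_R)\Lambda m_Z ,$$

which gives the second term of (22).

### 4.3 The remaining chargino term

Call the chargino masses $m_-\le m_+$ and put $\delta=m_+-m_-$. We have

$$\mathrm{Im}\,X_{12}=0,\qquad \mathrm{Im}(XX^\dagger X)_{12}=\sqrt2m_W\cos\beta\,\mathrm{Im}(M_2\mu).$$

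These two equations fix the two coefficients in (20), as in the familiar static case (cf. [9]). The term becomes

$$-\frac{\alpha_wm_t^2\cot\beta}{4\pi}\sum_n|S_{Ln}|^2\,\mathrm{Im}(M_2\mu)\,\frac{\phi(m_+^2)-\phi(m_-^2)}{m_+^2-m_-^2}.\tag{26}$$

Write $\det X=M_2\mu-m_W^2\sin2\beta=m_+m_-e^{i\psi}$. Then $\mathrm{Im}(M_2\mu)=m_+m_-\sin\psi$ and $|M_2\mu|\ge m_+m_-+m_W^2\sin2\beta\cos\psi$. The trace of $X^\dagger X$ gives $m_+^2+m_-^2\ge2|M_2\mu|+2m_W^2$. Therefore

$$\delta^2\ge2m_W^2(1+\sin2\beta\cos\psi),\qquad\frac{|\sin\psi|}{\sqrt\delta}\le\frac{k_\beta}{2^{1/4}\sqrt{m_W}}.\tag{27}$$

By (10), the derivative of $\phi$ with respect to the squared chargino mass $m^2$ is $-T+K-L/3$. Equations (16) and (19) give

$$m^2|K-L/3|\le\frac{\eta^2}{M^2}\Big(c_2+\frac2{9\sqrt3}\Big).\tag{28}$$

The mean of $m_+m_-/m^2$ over $[m_-^2,m_+^2]$ is at most 1. So the right side of (28) also bounds the contribution of $K-L/3$ to the product of the last two factors in (26).

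It remains to integrate $T$. Put $E=\sqrt s/2$. By (12),

$$|T|\,dm^2\le\frac{\pi\eta\,dm}{(m_-^2+M^2)\sqrt{|m^2-E^2|}}.$$

Divide $[m_-,m_+]$ into the parts above and below $E$, with lengths $\delta_1+\delta_2=\delta$. On each part $|m^2-E^2|$ is at least $2m_-$ times the distance from the endpoint nearest to $E$. The integral over part $i$ therefore has modulus at most $\pi\eta\sqrt{2\delta_i/m_-}\,/(m_-^2+M^2)$.

By (12), the first integral is positive and the second has non-positive real part. The squared modulus of their sum is thus at most the sum of their squared moduli. This gives

$$\frac{m_+m_-}{m_+^2-m_-^2}\Big|\int_{m_-^2}^{m_+^2}T\,dm^2\Big|\le\frac{\pi\eta}{m_-^2+M^2}\Big[\sqrt{\frac{m_-}{2\delta}}+\frac{\sqrt{m_-\delta/2}}{2m_-+\delta}\Big].\tag{29}$$

The second term in the bracket is at most $\frac14$. For the first term we use (27) and

$$\frac{\sqrt{m_-}}{m_-^2+M^2}\le\frac{3^{3/4}}{4M^{3/2}},$$

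with equality at $m_-=M/\sqrt3$. This produces the term $C_\gamma M^{-3/2}$. Since $\pi/4+c_2+2/(9\sqrt3)<1.35$, eq. (23) is proved.

### 4.4 Optimality

Take unmixed squarks with masses $M+O(m_t^2/M)$, and choose

$$|M_2|=|\mu|=m\equiv M/\sqrt3,\qquad\arg(M_2\mu)=\psi_*.\tag{30}$$

For $M\to\infty$ we have $m_\pm=m\pm\delta/2+o(1)$ and $\delta^2\to2m_W^2(1+\sin2\beta\cos\psi_*)$.

At $s=4m_+^2$ only the cut of the lighter chargino is open. We can therefore use (14) in (26), with $q\simeq8m\delta$:

$$|\mathrm{Im}\,d^\gamma|\simeq\frac{\alpha_wm_t^2\cot\beta}{4\pi}\,\frac{\pi\sqrt m\,|\sin\psi_*|}{(m^2+M^2)\sqrt{2\delta}}\simeq\frac{C_\gamma}{M^{3/2}}.\tag{31}$$

Together with (21)–(23) this proves (3). The point (30) does not involve $M_1$ or $M_3$, so (3) also holds with unified gaugino masses as in [2].

The exponent has a simple origin. The two charginos contribute with opposite signs, but near an S-wave threshold they cancel only up to terms of relative order $\sqrt{\delta/m}$.

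The gluino contribution has a sharp limit as well:

$$\lim_{M\to\infty}M^2\sup|d^\gamma_{\tilde g}|=\frac{4\alpha_s}{9\pi}\,c_*\lambda_tm_t^2 .\tag{32}$$

The upper bound is Section 4.1 with $c_*$ in place of $c_1$. For the lower bound take $m_{\tilde t_1}=M$, $s=4M^2$ and maximal stop mixing. Saturate the mixing condition in (2) with a maximal CP phase, and let $m_{\tilde g}/M$ maximize $r\mathcal K$. Then $m_{\tilde t_2}/M\to1$. Throughout the averaging interval $M^4K\to\mathcal K$, by dominated convergence in (8). This proves (32).

## 5 The weak dipole moment form factor

The $Z$ couples lines of different masses, so (11) is not available. In this section $C$ denotes absolute constants.

### 5.1 Reflection about the threshold

Put $\Sigma=m_1+m_2$, $\kappa^2=\Sigma^2-s$ and $A_i=m_i^2+m_0^2-m_t^2$. Then

$$\Delta=(xm_1-ym_2)^2+xy\,\kappa^2+z(xA_1+yA_2)+z^2m_0^2 .\tag{33}$$

Let $\langle w\rangle_n^+$ be the positive integral obtained by the replacements $\kappa^2\to|\kappa^2|$ and $m_t\to0$. For $\langle x\rangle_1$, $\langle x^2\rangle_2$, $\langle xy\rangle_2$ and $\langle xz\rangle_2$ we claim

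$$|\langle w\rangle_n|\le C\langle w\rangle_n^+ .\tag{34}$$

The projective form of the integrand is $w\,(x+y+z)^{2n-3-\deg w}\Delta^{-n}$. Fix the scale by $x=e^\zeta/m_1$ and $y=e^{-\zeta}/m_2$, and put $\omega=2\sinh\zeta$. The measure is proportional to $dz\,d\omega/\sqrt{4+\omega^2}$, and the first term of (33) is $\omega^2$.

For $\mathrm{Im}\,s>0$ rotate $\omega\to\omega e^{-i\theta}$ and $z\to ze^{-2i\theta}$, with $\theta$ running from 0 to $\pi/6$. Along the way $|\mathrm{Im}\,\zeta|\le\theta$. The four terms of (33) have arguments

$$-2\theta,\qquad\arg\kappa^2\in(-\pi,0),\qquad\text{a value in }[-3\theta,-\theta],\qquad-4\theta .$$

They lie in a sector of opening less than $\pi$, so no singularity is crossed. At $\theta=\pi/6$ the opening is at most $5\pi/6$. There $|\Delta|$ is at least $\cos(5\pi/12)$ times the sum of the moduli of the terms. Likewise, $x$, $y$ and $z$ lie in a sector of opening $\pi/2$.

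The moduli of $x$, $y$ and $4+\omega^2$ change only by bounded factors under the rotation. Since $A_i\ge\frac34(m_i^2+m_0^2)$, eq. (34) follows, uniformly as $\mathrm{Im}\,s\to0$.

### 5.2 Dependence on the masses

We estimate the positive integrals with (8). With $p=\xi m_1$ and $p'=(1-\xi)m_2$ we now have

$$D=(p-p')^2+\xi(1-\xi)|\kappa|^2,\qquad A\ge\max(M^2,\,m_0^2,\,p^2+p'^2).$$

Since $p-p'=\Sigma\xi-m_2$, we have $\int d\xi\,D^{-1/4}\le C\Sigma^{-1/2}$. The inequalities $N\ge D^{1/4}(Au)^{3/4}$, $N^2\ge D^{1/4}(Au)^{7/4}$ and $m_0p\le\Sigma^{1/2}A^{3/4}$ then give

$$\langle x\rangle_1^+\le CM^{-3/2}\Sigma^{-1/2},\qquad m_0m_1\langle xz\rangle_2^+\le CM^{-2}.\tag{35}$$

Next, $\int du/N^2\le1/(AD)$ and $p^2\le D+2pp'$ imply

$$m_1^2\langle x^2\rangle_2^++m_1m_2\langle xy\rangle_2^+\le M^{-2}+3\int\frac{pp'\,d\xi}{AD}.$$

In the last integral use $\omega=(p-p')/\sqrt{pp'}$ as the variable. Then

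$$\frac{D}{pp'}=\omega^2+\frac{|\kappa|^2}{m_1m_2},\qquad d\xi=\frac{2\xi(1-\xi)\sqrt{pp'}}{p+p'}\,d\omega\le\frac{2\sqrt{pp'}}{\Sigma}\,d\omega,\qquad\frac{\sqrt{pp'}}A\le\frac{\Sigma^{1/2}}{M^{3/2}} .$$

With $\sqrt{m_1m_2}\le\Sigma$ and $|\kappa|^2\ge\Sigma\,|\Sigma-\sqrt s|$ we obtain

$$\int\frac{pp'\,d\xi}{AD}\le\frac{2\pi}{M^{3/2}\,|\Sigma-\sqrt s|^{1/2}}.\tag{36}$$

Equations (34)–(36) and (19) bound all mass derivatives of $\Phi_F=m_1\langle x\rangle_1$ and $\Phi_S=m_0\langle z\rangle_1$. Integrating them, we find that a shift $h$ of any one mass changes either function by at most

$$C\big(M^{-3/2}|h|^{1/2}+M^{-2}|h|\big),\tag{37}$$

uniformly in $s$, as long as the squark masses remain at least $M$. The first term is needed only for the fermion masses in $\Phi_F$.

We extend $\Phi_F$ as an odd function of $m_1$ and an even function of $m_2$. We extend $\Phi_S$ as an odd function of $m_0$. Both vanish at the zero of their odd variable, by (35) and (18). So (37) remains valid for signed fermion masses.

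### 5.3 Upper bound

By (18), the terms of (6) and (7) containing $\langle z(y-x)\rangle_1$ are $O(m_t^2/M^2)$. The other terms contain $\Phi_F$ or $\Phi_S$, with the two vertex lines interchanged for $\langle y\rangle_1$. As in Section 4.2 we may take these functions real.

Each such term is trilinear in the spectral projectors of $H_F$, eq. (25), and of $H_S=(\mathcal M^2_{\tilde q})^{1/2}$. Indeed, $H_F$ has eigenvalues $\pm m_j$ with eigenvectors $(r_j,\pm l_j)/\sqrt2$. Odd functions of $H_F$ produce the blocks $r_jl_j^\dagger$, and even functions produce $r_jr_j^\dagger$ and $l_jl_j^\dagger$.

Compare two Hermitian matrices $H=\sum\nu_iP_i$ and $H'=\sum\nu_k'P_k'$ with $\|H-H'\|=\epsilon$. We have

$$\Phi(H)-\Phi(H')=\sum_{ik}[\Phi(\nu_i)-\Phi(\nu'_k)]P_iP'_k,\qquad(\nu_i-\nu_k')P_iP'_k=P_i(H-H')P'_k .$$

Thus $\|P_iP_k'\|\le\min(1,\epsilon/|\nu_i-\nu'_k|)$. The dimension is at most eight. Replacing $H$ by $H'$ in one of the three factors therefore costs at most (37) with $h=\epsilon$, times the couplings.

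We now make two replacements.

- We remove the gaugino–higgsino entries of $X$. Here $\epsilon\le\sqrt2m_Z$.
- We remove the off-diagonal entry of $H_S$. Its modulus is $|\mathcal M^2_{\tilde q,LR}|/(m_{\tilde q_1}+m_{\tilde q_2})\le\lambda_qm_t$, and the diagonal entries are at least $M$.

After these replacements every sum vanishes. The mass and $Z$ coupling matrices then connect neither $\tilde q_L$ with $\tilde q_R$ nor gauginos with higgsinos. By Section 2, for equal $\alpha$ the vectors $\mathbf a_\alpha$ and $\mathbf b_\alpha$ lie in different fermion subspaces, or one of them is zero.

With $\hat g=\max(g_s,g,gY_t,gY_b)$ we conclude that for all $s>0$

$$|d^Z(s)|\le C\hat g^2m_t\Big[\frac{\sqrt{m_Z}}{M^{3/2}}+\frac{(1+\lambda_t+\lambda_b)\,m_t}{M^2}\Big].\tag{38}$$

### 5.4 Lower bound

Return to the point (30) and set $|M_1|=2m$. To first order in $m_W$, the neutralino matrix $X^\dagger X$ equals $m^2$ on the wino–higgsino subspace, apart from two entries linking the wino to the higgsinos. Each has modulus $m\delta/\sqrt2$. The bino affects this subspace only at second order. The three lighter neutralinos therefore have masses $m-\delta/2$, $m$ and $m+\delta/2$, up to $O(m_W^2/m)$.

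Choose $\sqrt s$ equal to the sum of the two lightest neutralino masses, $\sqrt s\simeq2m-\delta/2$. A pair of identical neutralinos does not contribute to (6), because $O^R_{jj}=-O^L_{jj}$. The only contributing cut is again that of the lighter chargino.

This chargino is asymptotically half wino and half higgsino, so $\frac12(O^L_{11}+O^R_{11})\to\frac32-2s_W^2$. Now $q\simeq2m\delta$, which by (14) halves the result (31). Hence

$$|\mathrm{Im}\,d^Z|\simeq\big(\tfrac34-s_W^2\big)\,C_\gamma M^{-3/2}.$$

With (38) this proves (4).

## 6 Numerical results

We insert $m_t=173$ GeV, $m_b=5$ GeV, $m_W=80.4$ GeV, $s_W^2=0.23$, $\alpha_w=0.034$ and $\alpha_s=0.1$ in the closed formulae. The leading term is

$$C_\gamma M^{-3/2}=3.0\times10^{-4}\,k_\beta\cot\beta\,(1\text{ TeV}/M)^{3/2}.$$

For the mixing we take $\lambda_b=1$ and $\lambda_t=\sqrt6$. The latter covers the range $|A_t-\mu^*\cot\beta|^2\le3(m_{\tilde t_1}^2+m_{\tilde t_2}^2)$ customarily associated with a stable vacuum; see [10] for refined limits.

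The table lists the bounds (21)–(23) in units of $10^{-4}$, rounded upwards. Each entry holds for all $s>0$, all phases, and all chargino and neutralino masses.

| $M$ (TeV) | $m_{\tilde g}\ge$ (TeV) | $\tan\beta$ | gluino | chargino | neutralino | total |
|---|---|---|---|---|---|---|
| 0.8 | 1.8 | 2 | 3.5 | 3.6 | 5.6 | 12.7 |
| 0.8 | 1.8 | 10 | 3.5 | 1.7 | 4.8 | 10.0 |
| 1.2 | 2.2 | 2 | 1.8 | 1.8 | 2.4 | 6.0 |
| 1.2 | 2.2 | 10 | 1.8 | 0.8 | 2.1 | 4.7 |
| 2.0 | 2.2 | 2 | 1.1 | 0.8 | 0.9 | 2.8 |
| 2.0 | 2.2 | 10 | 1.1 | 0.3 | 0.8 | 2.2 |

The first two rows use the stop and gluino limits of [5]. They give $|F_{2A}^\gamma|<2.6\times10^{-3}$. This exceeds the estimate of [5], which was restricted to $\sqrt s\lesssim500$ GeV and to charginos above 715 GeV. In the fourth row, $|F_{2A}^\gamma|<10^{-3}$ is guaranteed at every energy. We do not claim that the neutralino entries are optimal.

For $\tan\beta=2$ the $M^{-3/2}$ term is already the largest part of the chargino bound in the table. It overtakes the sum of all $M^{-2}$ terms only at some tens of TeV.

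All statements refer to the one-loop form factors. Widths and rescattering modify the threshold regions, and multiple $W$ exchange becomes important for chargino masses of order $m_W/\alpha_w$. The box graphs of [4] must be added to obtain complete observables. We have not imposed limits from the electron and neutron electric dipole moments. Such limits can exclude the extremal points, but they cannot invalidate the upper bounds.
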